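\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ulim}[1]{#1\text{-}\!\lim}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Proximality and the minimal left ideals of $\beta\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two minimal left ideals of the semigroup $(\beta\N,+)$ are isomorphic, and any two are homeomorphic. We determine when a single map can be both an isomorphism and a homeomorphism. This happens exactly when the two ideals detect the same proximal pairs in every minimal dynamical system, and the map is then unique. Both alternatives occur as often as cardinality allows: there are $2^{\cc}$ topological isomorphism classes having $2^{\cc}$ members each. It follows that minimal systems do not separate the minimal idempotents of $\beta\N$, and that the smallest ideal of $\beta\N$ has $2^{2^{\cc}}$ automorphisms, of which only the identity is continuous. The proofs combine skew products, words of Toeplitz and Morse type, and products of subshifts over a finite simple group.
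\end{abstract}

\maketitle

\section{Introduction}

The structure theory of the Stone-\v Cech compactification $\beta\N$ of $\N=\{0,1,2,\ldots\}$ leaves a basic problem open: {\it when are two minimal left ideals of $(\beta\N,+)$ topologically isomorphic?} Here a topological isomorphism is a semigroup isomorphism which is also a homeomorphism.

The minimal left ideals partition the smallest ideal $K(\beta\N)$, and there are $2^\cc$ of them, where $\cc=2^{\aleph_0}$. Each is a model of the universal minimal dynamical system, and the members of their idempotents are the central sets of Ramsey theory. As in every compact right topological semigroup, they are pairwise isomorphic and pairwise homeomorphic (see \cite{HS}, and \cite{HS21,HS22} for more recent work on these ideals). These two facts are proved with different maps. The isomorphisms come from the algebraic structure theorem, which takes no account of the topology. The homeomorphisms are right translations, which have no reason to respect addition. To our knowledge the problem was open in both directions: we know of no earlier example of two distinct minimal left ideals of $\beta\N$ which are topologically isomorphic, nor of two which are not.

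Maps preserving both structures are scarce in $\beta\N$. Strauss \cite{St}, answering a question of van Douwen, showed that $\N^*=\beta\N\setminus\N$ contains no topological and algebraic copy of $\beta\N$. Hindman and Strauss \cite{HS95} showed that the only such copies of $\N^*$ in $\N^*$ are the sets $k\cdot\N^*$. One might therefore expect a minimal left ideal to be topologically isomorphic only to itself. This turns out to be false, and the correct answer is dynamical.

An ultrafilter $p$ acts on a compact dynamical system $(X,T)$ by $px=\ulim{p}_nT^nx$. Two points are proximal precisely when some ultrafilter identifies them. We keep track of the ideal in which this happens.

\begin{definition}
Let $L$ be a minimal left ideal. Points $x,y\in X$ are {\it proximal along $L$} if $px=py$ for some, and hence for every, $p\in L$.
\end{definition}

\begin{thm}\label{A}
Let $L$ and $L'$ be minimal left ideals of $\beta\N$. The following are equivalent:
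\begin{enumerate}
\item $L$ and $L'$ are topologically isomorphic.
\item $u+u'$ is an idempotent for all idempotents $u\in L$ and $u'\in L'$.
\item In every minimal system, the pairs proximal along $L$ are the same as the pairs proximal along $L'$.
\end{enumerate}
In this case there is exactly one topological isomorphism $L\to L'$. It is $p\mapsto p+u'$, where $u'$ is any idempotent of $L'$.
\end{thm}

\noindent This criterion can be both satisfied and violated by explicit constructions with infinite words. Recall that a subset of $\N$ is {\it thick} if it contains arbitrarily long intervals.

\begin{thm}\label{B}
The closure in $\beta\N$ of any thick set contains pairwise distinct minimal left ideals $L_{r,s}$, indexed by $(r,s)\in\N^*\times\beta\N$, such that $L_{r,s}$ and $L_{r',s'}$ are topologically isomorphic if and only if $r=r'$. In particular there are $2^\cc$ topological isomorphism classes of cardinality $2^\cc$.
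\end{thm}

The earlier work closest to Theorem~\ref{B} concerns the problem, usually attributed to Ellis, of whether distinct ultrafilters can be told apart by their actions on minimal systems. Building on Furstenberg's theory of disjointness \cite{F}, Glasner and Weiss \cite{GW} proved that this is not always possible. Criteria for separating two given points of $\beta\N$ were studied by Hindman, Lawson and Lisan \cite{HLL}, and Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} extended the result of \cite{GW} to all infinite groups. We obtain a failure of separation among the minimal idempotents themselves:

\begin{cor}\label{C}
There are $2^\cc$ distinct minimal idempotents in $\beta\N$ which all have the same action on every minimal system.
\end{cor}

\noindent The isomorphisms of Theorem~\ref{A} can be assembled into automorphisms of the whole smallest ideal, but never continuously:

\begin{cor}\label{D}
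The semigroup $K(\beta\N)$ has $2^{2^\cc}$ automorphisms which are continuous on each minimal left ideal. Its only continuous automorphism is the identity.
\end{cor}

\noindent All of these results are proved in ZFC. We also show that under the continuum hypothesis some minimal left ideal is topologically isomorphic to no other.

\section{Words and dynamical systems}

A {\it system} $(X,T)$ is a non-empty compact Hausdorff space together with a homeomorphism. It is {\it minimal} if every orbit is dense. A point $x$ is {\it uniformly recurrent} if it returns to each of its neighborhoods with bounded gaps, or equivalently if its orbit closure is minimal. Uniform recurrence is preserved by continuous equivariant maps. Moreover, a point which is uniformly recurrent for $T$ is uniformly recurrent for $T^\ell$ for each $\ell\geq1$ (Gottschalk \cite{G}).

For a finite alphabet $\Gamma$, the space $\Gamma^\Z$ of bi-infinite words is a system under the shift $(Tx)_n=x_{n+1}$. A {\it subshift} is a non-empty closed set $X\subseteq\Gamma^\Z$ with $TX=X$. A word $x$ is uniformly recurrent if and only if each of its factors $x_{-n}\cdots x_n$ occurs in it with bounded gaps. In that case the word $(x_{\ell j})_{j\in\Z}$ is uniformly recurrent as well, by Gottschalk's theorem.

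We write $\Omega=\{0,1\}^\Z$ and add words of $\Omega$ coordinatewise modulo $2$. The characteristic word of $A\subseteq\Z$ is denoted $1_A$. All intervals of positions are intervals of integers.

\begin{definition}
A set $A\subseteq\Z$ is a {\it Morse set} if $1_A=x+y$ for some uniformly recurrent words $x,y\in\Omega$.
\end{definition}

The name comes from the following example. The square $0\mapsto0110$, $1\mapsto1001$ of the Thue-Morse substitution has bi-infinite fixed points $x$ and $y$ with $x_{-1}x_0=00$ and $y_{-1}y_0=01$. Both belong to the Thue-Morse subshift, which is minimal. They agree at all negative positions and differ at all others. Thus $\N$ is a Morse set.

\section{Ultrafilters, ideals and thick sets}

The facts collected in this section are standard; see Chapters 1--4 and 19 of \cite{HS}.

\subsection{The semigroup $\beta\Z$ and its actions}
We view $\beta\Z$ as the space of ultrafilters on $\Z$, with basic clopen sets $\overline A=\{p\mid A\in p\}$, and identify $\beta\N$ with $\overline\N$. Addition is defined by
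\[A\in p+q\iff\{n\mid A-n\in q\}\in p.\]
Each map $p\mapsto p+q$ is continuous, and integers commute with all elements of $\beta\Z$. The map $n\mapsto-n$ extends to a topological automorphism $\nu$ of $\beta\Z$.

For any system $(X,T)$ and $x\in X$, the map $p\mapsto px=\ulim{p}_nT^nx$ is continuous, and $(p+q)x=p(qx)$. The action of $p$ commutes with continuous equivariant maps. The action on $\Omega$ is faithful, since $(p1_A)_0=1$ if and only if $A\in p$.

The space $\beta\Z$ is itself a system under $\sigma(q)=1+q$, and $p$ acts on it by $q\mapsto p+q$. Its minimal subsystems are its minimal left ideals. Those contained in $\beta\N$ are exactly the minimal left ideals of $\beta\N$, and they lie in $\N^*$.

\subsection{Minimal left ideals}
We write $E(L)$ for the set of idempotents of $L$.

\begin{theorem}[see \cite{HS}]\label{std}
Let $L$ and $L'$ be minimal left ideals of $\beta\Z$.
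\begin{enumerate}
\item $E(L)\neq\emptyset$, and $p+u=p$ for all $p\in L$ and $u\in E(L)$.
\item For $u\in E(L)$, the set $u+L'$ is a group.
\item For $q\in L'$, the map $p\mapsto p+q$ is a homeomorphism of $L$ onto $L'$.
\item A point $x$ of a system is uniformly recurrent if and only if $ux=x$ for some $u\in E(L)$.
\end{enumerate}
\end{theorem}

\subsection{Thick sets}
For $A\subseteq\N$ put
\[\widehat A=\{p\in\beta\N\mid t+p\in\overline A\ \text{ for all }t\in\N\}.\]
This is a closed subset of $\overline A$. It is non-empty if and only if $A$ is thick, and it is then the largest left ideal of $\beta\N$ contained in $\overline A$. Every left ideal contains a minimal one. Hence $A$ is thick if and only if $\overline A$ contains a minimal left ideal.

\section{Isomorphisms of minimal left ideals}

We prove Theorem~\ref{A} together with two further equivalent conditions.

\begin{theorem}\label{main}
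Let $L$ and $L'$ be minimal left ideals of $\beta\N$. The following are equivalent:
\begin{enumerate}
\item $L$ and $L'$ are topologically isomorphic.
\item $u+u'$ is an idempotent for all $u\in E(L)$ and $u'\in E(L')$.
\item In every minimal system, proximality along $L$ coincides with proximality along $L'$.
\item $(p+u')x=px$ for all $p\in L$, all $u'\in E(L')$, and every uniformly recurrent point $x$ of every system.
\item There exist $p\in L$ and $p'\in L'$ such that $px=p'x$ for every uniformly recurrent word $x\in\Omega$.
\end{enumerate}
Every topological isomorphism $\varphi:L\to L'$ satisfies $\varphi(p)=p+u'$ for all $p\in L$ and $u'\in E(L')$.
\end{theorem}

\begin{remark}
The equivalence of (2)--(5) uses only the usual calculus of idempotents in enveloping semigroups (compare \cite{Au}), and we prove it for all minimal left ideals of $\beta\Z$. The substance of the theorem is $(1)\Longrightarrow(2)$. This implication fails in $\beta\Z$ for the pair $L$, $\nu(L)$, and the proof shows that the reflection $\nu$ is the only obstruction.
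\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
To begin with, let $L$ and $L'$ be any minimal left ideals of $\beta\Z$.

$(2)\Longrightarrow(4)$. Choose $u\in E(L)$, and choose $w\in E(L')$ with $wx=x$. Both $u+u'$ and $u+w$ are idempotents of the group $u+L'$, so they are equal. Hence
\[(p+u')x=(p+u+u')x=(p+u+w)x=p(wx)=px.\]

Since $p+u'\in L'$, condition (4) implies both (3) and (5).

Suppose that (3) or (5) holds. Then two words of a minimal subshift of $\Omega$ which are proximal along $L$ are proximal along $L'$. Let $u\in E(L)$, $u'\in E(L')$ and $z\in\Omega$. The word $x=u'z$ is uniformly recurrent, and $y=ux$ lies in its orbit closure. As $uy=ux$, the two are proximal along $L$. Therefore $u'y=u'x=x$, that is, $(u'+u+u')z=u'z$. By faithfulness $u'+u+u'=u'$, and so $u+u'$ is an idempotent. This gives (2).

$(4)\Longrightarrow(1)$. The map $\varphi(p)=p+u'$ is a homeomorphism of $L$ onto $L'$. For $p,q\in L$, apply (4) to the uniformly recurrent point $\varphi(q)$ of $(\beta\Z,\sigma)$. This yields
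\[\varphi(p)+\varphi(q)=p+\varphi(q)=\varphi(p+q).\]

For the remaining implication we need two lemmas. The first supplies invariants for condition (2).

\begin{lemma}\label{inv}
Let $L,L'$ be minimal left ideals of $\beta\Z$ satisfying {\rm(2)}, and let $A$ be a Morse set. If $L\subseteq\overline A$, then $L'\subseteq\overline A$.
\end{lemma}

\begin{proof}
Write $1_A=x+y$ with $x$ and $y$ uniformly recurrent, and fix $u'\in E(L')$. Each $p'\in L'$ equals $p+u'$ for some $p\in L$. By (4),
\[p'1_A=p'x+p'y=px+py=p1_A.\]
Since $A\in p$, it follows that $A\in p'$.
\end{proof}

The second lemma allows us to recover the dynamics of $L$ from its addition.

\begin{lemma}\label{comm}
Let $L$ be a minimal left ideal of $\beta\Z$ and $u\in E(L)$. If $g\in u+L$ commutes with every element of $u+L$, then $g=m+u$ for some $m\in\Z$.
\end{lemma}

\begin{proof}
Suppose not. For each $m\in\Z$ choose $z^m\in\Omega$ with $gz^m\neq(m+u)z^m$. Let $X=\Omega^\Z$, with $T$ acting as the shift on each factor, and put $z=(z^m)_{m\in\Z}$ and $y=uz$. Then $gy=gz$ and $T^my=(m+u)z$, so $gy$ is not in the orbit of $y$. The orbit closure of $y$ is minimal and contains $gy$. It is therefore not a periodic orbit, and the points $T^ny$, $T^ngy$ $(n\in\Z)$ are all distinct.

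The pair $(y,gy)$ is fixed by $u$ and so is uniformly recurrent. As $X$ is metrizable, there are positive integers $n_j\to\infty$ with $T^{n_j}y\to y$ and $T^{n_j}gy\to gy$. Define linear functionals on $C(X,\R)$ by
\[\Lambda_j(f)=\sum_{n=0}^{n_j-1}\bigl(f(T^ngy)-f(T^ny)\bigr).\]
The $2n_j$ points involved are distinct, so $\|\Lambda_j\|=2n_j$.

Fix $f\in C(X,\R)$ and consider the skew product $(x,\zeta)\mapsto(Tx,e^{if(x)}\zeta)$ on the product of $X$ with the unit circle. It commutes with rotations of the circle. Hence $p\in\beta\Z$ acts on it by $(x,\zeta)\mapsto(px,\chi(p,x)\zeta)$, where $|\chi(p,x)|=1$ and
\begin{equation}\label{coc}
\chi(p+q,x)=\chi(p,qx)\,\chi(q,x).\tag{$*$}
\end{equation}
Taking $p=q=u$ shows that $\chi(u,x)=1$ whenever $ux=x$.

Let $r\in\N^*$, and let $p=\ulim{r}_jn_j$, the limit being taken in $\beta\Z$. Then $p$ fixes $y$ and $gy$. So does $k=u+p+u\in u+L$, and \eqref{coc} gives $\chi(k,x)=\chi(p,x)$ for $x\in\{y,gy\}$. From $k+g=g+k$ we obtain
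\[\chi(k,gy)\,\chi(g,y)=\chi(g,ky)\,\chi(k,y)=\chi(g,y)\,\chi(k,y).\]
Thus $\chi(p,gy)=\chi(p,y)$, which says that $\ulim{r}_je^{i\Lambda_j(f)}=1$. Since $r$ was arbitrary, $e^{i\Lambda_j(f)}\to1$.

Apply this to $tf$ for each real $0\leq t\leq1$. By dominated convergence,
\[\int_0^1e^{it\Lambda_j(f)}\,dt\longrightarrow1.\]
When $\Lambda_j(f)\neq0$ the integral has modulus at most $2/|\Lambda_j(f)|$. So the sequence $\Lambda_j(f)$ is bounded for every $f$. The uniform boundedness principle now contradicts $\|\Lambda_j\|\to\infty$.
\end{proof}

We can now prove $(1)\Longrightarrow(2)$ and the last assertion of the theorem. Let $L,L'\subseteq\beta\N$ and let $\varphi:L\to L'$ be a topological isomorphism. Fix $v\in E(L)$ and put $v'=\varphi(v)$. Then $\varphi$ maps the group $v+L$ onto $v'+L'$. The element $1+v$ is central in $v+L$, so by Lemma~\ref{comm} we have $\varphi(1+v)=m+v'$ for some $m\in\Z$. Taking powers in these groups gives $\varphi(n+v)=mn+v'$ for all $n\in\Z$. Since $\Z+v$ is dense in $L$,
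\[\varphi\circ\sigma=\sigma^m\circ\varphi.\]
In particular $(L',\sigma^m)$ is minimal. This excludes $m=0$, as $L'$ has more than one point. It also excludes $|m|\geq2$, as $L'\cap\overline{m\Z}$ would be a non-empty proper closed $\sigma^m$-invariant subset. Hence $m=\pm1$.

Suppose $m=1$. Then $\varphi$ is equivariant and so commutes with the action of $\beta\Z$. For $p\in L$ and $w\in E(L)$ we get
\[\varphi(p)=\varphi(p+w)=p+\varphi(w).\]
As $\varphi$ maps $E(L)$ onto $E(L')$, this means that $\varphi(p)=p+u'$ for every $u'\in E(L')$. Taking $p$ to be an idempotent gives (2).

Suppose $m=-1$. Then $\nu\circ\varphi:L\to\nu(L')$ is an equivariant topological isomorphism, and the preceding paragraph shows that $L$ and $\nu(L')$ satisfy (2). But $\N$ is a Morse set whose closure contains $L$ and is disjoint from $\nu(L')$. This contradicts Lemma~\ref{inv}.
\end{proof}

\section{Isomorphism classes}

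\subsection{Separating ideals}
To distinguish minimal left ideals by means of Lemma~\ref{inv}, we need Morse sets inside any given thick set.

\begin{definition}
A set $H\subseteq\N$ is {\it lacunary} if $H=\bigcup_{k\in\N}(a_k,b_k]$, where $0<a_k<b_k$ and both $a_{k+1}$ and $b_{k+1}$ are multiples of $9b_k$.
\end{definition}

A lacunary set is thick and has infinite complement, and the union of any infinite family of its intervals is again lacunary. Every thick set contains a lacunary set, whose intervals may moreover be chosen longer than any prescribed sequence of lengths.

The next proof is a Toeplitz construction, in the spirit of the interpolation results of \cite{GW}.

\begin{proposition}\label{lac}
Every lacunary set is a Morse set.
\end{proposition}

\begin{proof}
Put $D_k=\{a_j,b_j\mid j\leq k\}$ and $D=\bigcup_kD_k$, and let
\[F_k=D_k+3b_k+3b_{k+1}\Z,\qquad F=\bigcup_kF_k,\qquad W_k=[-b_k,b_k].\]
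Note that $F_k\subseteq(3b_k,4b_k]+3b_{k+1}\Z$. For each $k$ we have:
\begin{itemize}
\item[(i)] For $j<k$, the set $F_j$ is invariant under translation by $3b_k$.
\item[(ii)] For $j\geq k$, the set $F_j$ misses $W_k$. Also $D\cap W_k=D_k$.
\item[(iii)] The set $D$ and the sets $F_j$ with $j>k$ miss $[2b_k,7b_k]+3b_{k+1}\Z$.
\end{itemize}
The first two are immediate. For the third, the sets in question reduce modulo $3b_{k+1}$ into $\{0\}\cup D_{k+1}$, which is contained in $[0,b_k]\cup[9b_k,b_{k+1}]$. In particular (iii) shows that $D$ misses each $F_k$, so $D\cap F=\emptyset$.

Let $P_k=W_k\cap\bigcup_{j<k}F_j$. By (ii), $F\cap W_k=P_k$ and $(F\cup D)\cap W_k=P_k\cup D_k$. By (i), (iii) and the definition of $F_k$,
\begin{align*}
F\cap(t+W_k)&=t+P_k&&\text{for }t\in6b_k+3b_{k+1}\Z,\\
(F\cup D)\cap(t+W_k)&=t+(P_k\cup D_k)&&\text{for }t\in3b_k+3b_{k+1}\Z.
\end{align*}
So the words $1_F$ and $1_{F\cup D}$ are uniformly recurrent.

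Define $x,y\in\Omega$ by $x_0=y_0=0$ and
\[x+Tx=1_F,\qquad y+Ty=1_{F\cup D}.\]
The word $x+y$ vanishes at $0$ and changes value between $n$ and $n+1$ exactly when $n\in D$. Hence $x+y=1_H$.

It remains to see that $x$ and $y$ are uniformly recurrent. Let $u$ be an idempotent of a minimal left ideal with $u1_F=1_F$. Then $ux+T(ux)=x+Tx$, so $ux=x+c$ for a constant word $c$. Applying $u$ again gives $ux=x+c+c=x$. Thus $x$ is uniformly recurrent, and the same argument applies to $y$.
\end{proof}

\subsection{Identifying ideals}
Let $\Gamma$ be a finite group, and multiply words over $\Gamma$ coordinatewise. If $X,Y\subseteq\Gamma^\Z$ are subshifts, then so is $XY=\{xy\mid x\in X,\ y\in Y\}$. The following lemma is essentially Furstenberg's theorem that minimal sets are {\it restricted} \cite{F}. We include a proof.

\begin{lemma}\label{res}
Let $X,Y\subseteq\Gamma^\Z$ be subshifts, with $X$ minimal. If $Y\neq\Gamma^\Z$, then $XY\neq\Gamma^\Z$.
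\end{lemma}

\begin{proof}
Choose a finite word $b=b_0\cdots b_{\ell-1}$ which does not occur in $Y$. Fix $z\in X$ and let $a=z_0\cdots z_{\ell-1}$. As $z$ is uniformly recurrent for $T^\ell$, there is an $M$ such that any $M$ consecutive elements of $\ell\Z$ include an occurrence of $a$ in $z$. Each $x\in X$ is a limit of shifts $T^nz$ with $n$ in a single residue class modulo $\ell$. Hence for each $x\in X$ there is an $i$ such that any $M$ consecutive elements of $i+\ell\Z$ include an occurrence of $a$ in $x$.

Let $c$ be the word of length $\ell$ with letters $c_t=a_tb_t$. Choose $\omega\in\Gamma^\Z$ which contains, for each residue $i$, a run of $M$ consecutive copies of $c$ beginning at a position in $i+\ell\Z$. For every $x\in X$ there is then a position at which $a$ occurs in $x$ and $c$ occurs in $\omega$. So $b$ occurs in $x^{-1}\omega$, and $x^{-1}\omega\notin Y$. Therefore $\omega\notin XY$.
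\end{proof}

We need a version of this for an arbitrary function of several uniformly recurrent words, which need not be jointly uniformly recurrent. In \cite{F,GW,GTWZ} the corresponding step is made over a finite ring. We use instead the commutator argument of Maurer and Rhodes \cite{MR}.

\begin{proposition}\label{hit}
Let $\Gamma$ be a finite non-Abelian simple group, let $x^1,\ldots,x^d\in\Omega$ be uniformly recurrent, and let $\kappa:\{0,1\}^d\to\Gamma$ be any map. If $\omega\in\Gamma^\Z$ contains every finite word over $\Gamma$, then
\[\omega_j=\kappa(x^1_j,\ldots,x^d_j)\quad\text{for some }j\in\Z.\]
\end{proposition}

\begin{proof}
The maps $\{0,1\}^d\to\Gamma$ form a group under pointwise multiplication. Let $\mathcal G$ be the subgroup generated by the maps depending on only one coordinate. For $U\subseteq\{0,1\}^d$ and $\gamma\in\Gamma$, let $\gamma_U$ be the map equal to $\gamma$ on $U$ and to the identity $e$ elsewhere. Consider the sets $U$ such that $\gamma_U\in\mathcal G$ for all $\gamma$. They include all sets defined by fixing one coordinate. They are closed under intersection, because
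\[[\gamma_U,\delta_V]=[\gamma,\delta]_{U\cap V}\]
and $\Gamma$ is generated by commutators. So they include all singletons, and $\mathcal G$ is the whole group.

Thus $\kappa$ is a product of maps depending on one coordinate each. Accordingly the word $z$ given by $z_j=\kappa(x^1_j,\ldots,x^d_j)$ is a product of uniformly recurrent words, and $z\in X_1\cdots X_n$ for some minimal subshifts $X_i\subseteq\Gamma^\Z$.

Suppose that $\omega_j\neq z_j$ for all $j$. Then $z^{-1}\omega$ lies in the proper subshift $Y=(\Gamma\setminus\{e\})^\Z$, so $\omega\in X_1\cdots X_nY$. By $n$ applications of Lemma~\ref{res}, this subshift is proper. But the orbit of $\omega$ is dense, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Enumerate as $(\ell_h,v_h)_{h\in\N}$ all pairs consisting of a positive integer and a non-empty finite word over the alphabet $\N$. Call an interval of the form $[\ell j,\ell j+\ell)$ an {\it $\ell$-block}. Inside the given thick set choose a lacunary set, with intervals $I_k=(a_k,b_k]$ so long that the following is possible. In $I_k$ select pairwise disjoint runs, one for each $h\leq k$, the run for $h$ consisting of $|v_h|$ consecutive $\ell_h$-blocks. Color all integers in the $t$-th block of this run with the $t$-th letter of $v_h$.

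For $B,C\subseteq\N$, let $H(B,C)$ be the set of integers of $\bigcup_{k\in B}I_k$ which have received a color in $C$.

\smallskip
\noindent{\it Claim. Let $B\subseteq\N$ be infinite, let $m,\ell\geq1$, and let $x^1,\ldots,x^d\in\Omega$ be uniformly recurrent. Put $\mathbf x_n=(x^1_n,\ldots,x^d_n)$. Then there are $n_0,\ldots,n_{m-1}\in\N$ such that}
\[[n_i,n_i+\ell)\subseteq H(B,\{i\})\quad\text{\it and}\quad\mathbf x_{n_i}=\mathbf x_{n_0}\qquad(0\leq i<m).\]

Suppose not. Then for each $a\in\{0,1\}^d$ there is a color $\kappa(a)<m$ such that no $n$ with $[n,n+\ell)\subseteq H(B,\{\kappa(a)\})$ has $\mathbf x_n=a$. Take a finite non-Abelian simple group $\Gamma$ of order at least $m$, and identify its underlying set with $\{0,\ldots,|\Gamma|-1\}$. Define $\omega\in\Gamma^\Z$ as follows. If $[\ell j,\ell j+\ell)\subseteq H(B,\{i\})$ for some $i\in\Gamma$, put $\omega_j=i$. Otherwise let $\omega_j$ be any element other than $\kappa(\mathbf x_{\ell j})$. In both cases $\omega_j\neq\kappa(\mathbf x_{\ell j})$. Since $B$ is infinite, $\omega$ contains every finite word over $\Gamma$. This contradicts Proposition~\ref{hit}, applied to the uniformly recurrent words $(x^1_{\ell j})_j,\ldots,(x^d_{\ell j})_j$, and proves the claim.
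\smallskip

Fix $r\in\N^*$. Given $B\in r$, integers $m,\ell\geq1$ and a finite set $\mathcal X\subseteq\Omega$ of uniformly recurrent words, consider the sequences $(p_i)\in(\beta\N)^\N$ satisfying
\[H(B,\{i\})\in t+p_i\quad\text{and}\quad(p_ix)_0=(p_0x)_0\qquad(i<m,\ 0\leq t<\ell,\ x\in\mathcal X).\]
They form a closed set, which is non-empty by the claim. The intersection of two such sets contains a third. By compactness some sequence $(p_i)$ belongs to all of them. Since shifts of uniformly recurrent words are uniformly recurrent, this sequence satisfies
\[p_i\in\widehat{H(B,\{i\})}\quad\text{and}\quad p_ix=p_0x\]
for all $i\in\N$, all $B\in r$ and all uniformly recurrent $x\in\Omega$.

Fix $q\in K(\beta\N)$. For $s\in\beta\N$ put
\[p_s=\ulim{s}_ip_i,\qquad L_{r,s}=\beta\N+q+p_s.\]
As $q+p_s\in K(\beta\N)$, the set $L_{r,s}$ is a minimal left ideal containing $q+p_s$. By continuity $p_sx=p_0x$ for every uniformly recurrent $x\in\Omega$, so $(q+p_s)x=q(p_0x)$ does not depend on $s$. By condition (5) of Theorem~\ref{main}, the ideals $L_{r,s}$ with a given $r$ are all topologically isomorphic.

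If $B\in r$ and $C\in s$, the closed left ideal $\widehat{H(B,C)}$ contains $p_i$ for all $i\in C$, and hence contains $p_s$. Therefore
\[L_{r,s}\subseteq\overline{H(B,C)}\qquad(B\in r,\ C\in s).\]
The sets $H(B,C)$ and $H(B',C')$ are disjoint whenever $B\cap B'=\emptyset$ or $C\cap C'=\emptyset$. So the ideals $L_{r,s}$ are pairwise distinct.

Finally let $r\neq r'$, and choose $B\in r$ with $\N\setminus B\in r'$. The set $\bigcup_{k\in B}I_k$ is lacunary, hence a Morse set by Proposition~\ref{lac}. Its closure contains $L_{r,s}$ and is disjoint from $L_{r',s'}$. By Theorem~\ref{main} and Lemma~\ref{inv}, these two ideals are not topologically isomorphic. The last assertion follows from $|\N^*|=|\beta\N|=2^\cc$.
\end{proof}

\begin{remark}
By conditions (4) and (5) of Theorem~\ref{main}, two minimal left ideals of $\beta\N$ are topologically isomorphic exactly when they have the same image in the enveloping semigroup of the universal minimal system. It was already known that the enveloping semigroup of a minimal system can have $2^\cc$ minimal left ideals; see for instance \cite{GG}.
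\end{remark}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{C}]
Take $L$ in a class of cardinality $2^\cc$, and $u\in E(L)$. For each $L'$ in this class choose $u'\in E(L')$. By Theorem~\ref{main}, $u+u'$ is an idempotent of $L'$ which acts as $u$ does on every minimal system. Distinct ideals are disjoint, so these idempotents are distinct.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Write $K=K(\beta\N)$. Let $\pi$ be a permutation of the minimal left ideals of $\beta\N$ which preserves each topological isomorphism class. By Theorem~\ref{B} there are $2^{2^\cc}$ such permutations. Let $\Phi:K\to K$ be the bijection whose restriction to each $L$ is the topological isomorphism $L\to\pi(L)$. Let $p\in K$, $q\in L$ and $u'\in E(\pi(L))$. Then $p+q\in L$, and condition (4) of Theorem~\ref{main} gives
\[\Phi(p+q)=p+q+u'=p+\Phi(q)=\Phi(p)+\Phi(q).\]
So $\Phi$ is an automorphism, and it determines $\pi$.

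Now let $\Phi$ be any continuous automorphism of $K$. The minimal left ideals of $\beta\N$ are the sets $K+p$ with $p\in K$, so $\Phi$ permutes them. By compactness, it restricts to a topological isomorphism $L\to\Phi(L)$ on each of them. If $\Phi(L)=L$, this restriction is the identity by Theorem~\ref{A}.

Suppose that $\Phi(L)\neq L$. Choose $A\subseteq\N$ with $L\subseteq\overline A$ and $\Phi(L)\cap\overline A=\emptyset$. By continuity of $\Phi$ and compactness of $L$, there is a set $A'\subseteq A$ with $L\subseteq\overline{A'}$ and
\[\Phi(K\cap\overline{A'})\cap\overline A=\emptyset.\]
The set $A'$ is thick, so it contains a lacunary set $H$. Choose a minimal left ideal $L_0\subseteq\overline H$. By Proposition~\ref{lac} and Lemma~\ref{inv}, $\Phi(L_0)\subseteq\overline H\subseteq\overline A$, a contradiction.
\end{proof}

We end by showing that an isomorphism class can consistently be as small as possible.

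\begin{proposition}
Assume the continuum hypothesis. Then some minimal left ideal of $\beta\N$ is topologically isomorphic to no other minimal left ideal of $\beta\N$.
\end{proposition}

\begin{proof}
List the subsets of $\N$ as $(A_\alpha)_{\alpha<\omega_1}$. We construct lacunary sets $H_\alpha$, decreasing modulo finite sets. At stage $\alpha$, the earlier sets form a countable family all of whose finite intersections are thick. Enumerate this family in a sequence, take an interval of length $n$ in the intersection of its first $n$ members, and let $H'_\alpha$ be the union of these intervals. (For $\alpha=0$ take $H'_0=\N$.) Then $H'_\alpha$ is thick and is contained, up to a finite set, in each earlier set. Choose a lacunary $H_\alpha\subseteq H'_\alpha$, subject to $H_\alpha\subseteq A_\alpha$ in case $H'_\alpha\cap A_\alpha$ is thick.

The closed left ideals $\widehat{H_\alpha}$ lie in $\N^*$ and therefore decrease. Their intersection contains a minimal left ideal $L$. Suppose that $L'\neq L$ is topologically isomorphic to $L$. By Proposition~\ref{lac} and Lemma~\ref{inv}, $L'\subseteq\overline{H_\alpha}$ for every $\alpha$. Choose $\alpha$ with $L\subseteq\overline{A_\alpha}$ and $L'\cap\overline{A_\alpha}=\emptyset$. The closure of $H'_\alpha\cap A_\alpha$ contains $L$, so this set is thick. Hence $H_\alpha\subseteq A_\alpha$ and $L'\subseteq\overline{A_\alpha}$, a contradiction.
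\end{proof}

\noindent We do not know whether such an ideal exists in ZFC.

\end{document}
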